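# Nýdl's conjecture holds for all large trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every sufficiently large $n$-vertex tree is determined by its induced subgraphs on $\lfloor n/2\rfloor+1$ vertices. This is best possible, and it settles a 1990 conjecture of Nýdl for all large $n$. The best previous bound for general trees was $5n/6+O(1)$.

## 1. Introduction

The *$m$-deck* of a graph is the multiset of its unlabelled $m$-vertex induced subgraphs. Nýdl [9] conjectured that two $n$-vertex trees with the same $(\lfloor n/2\rfloor+1)$-deck are isomorphic. The $\lfloor n/2\rfloor$-deck does not suffice for any $n\ge6$ (see [8]).

Kelly [5] and Giles [2] showed that $m=n-1$ and $m=n-2$ suffice. Groenland, Johnston, Scott and Tan [3] obtained $m=(8/9+o(1))n$ and asked whether $(1/2+o(1))n$ suffices. They also found that the conjecture fails for $n=13$ and holds for all other $4\le n\le25$. The best general bound is $m=5n/6+O(1)$, due to Kostochka, Nahvi, West and Zirlin [7]. For caterpillars, Hunter [4] obtained $n/2+O(1)$, and Kostochka, Qu, Ritter and West [8] proved the conjecture for $n\ge48$.

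Write $T\equiv_kT'$ if every tree with at most $k$ edges occurs equally often as a subtree of $T$ and of $T'$. By Kelly's counting lemma, equality of $(k+1)$-decks implies $T\equiv_kT'$.

**Theorem 1.** *There is $n_0$ such that any two trees $T,T'$ on $n\ge n_0$ vertices with $T\equiv_{\lfloor n/2\rfloor}T'$ are isomorphic.*

For $n\ge6$, a graph with the same $(\lfloor n/2\rfloor+1)$-deck as a tree is itself a tree [6]. So every large tree is determined by this deck among all graphs. Our proof does not give an explicit $n_0$.

Trees with many leaves need smaller subtrees still.

**Theorem 2.** *For every $\varepsilon>0$ there is $\Lambda_0$ with the following property. If $T,T'$ are $n$-vertex trees, $T$ has $\Lambda\ge\Lambda_0$ leaves, and $T\equiv_kT'$ for some $k\ge(n-\Lambda)/2+\varepsilon\Lambda$, then $T\cong T'$.*

Section 3 shows that rooted trees are distinguished by subtrees with a sublinear number of leaves. Section 4 shows that a counterexample consists of $O(1)$ paths and $O(\Lambda)$ further vertices. Section 5 combines these facts to prove Theorem 2. Sections 6 and 7 treat trees with boundedly many leaves by an exact algebraic argument.

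Two ideas are taken from [3]: counting subtrees together with their neighbourhoods (Lemma 3), and using Schur's inequality to compare moments (Section 5).

## 2. Preliminaries

We write $|G|$ and $e(G)$ for the numbers of vertices and edges. In a rooted tree $G$, the *limb* $G_v$ consists of $v$ and its descendants. The *children of $G$* are the limbs at the children of its root. A *forest* $a$ is a multiset of rooted trees, and $|a|$ is its total number of vertices. We write $(a,b,\dots)$ for the rooted tree whose children are the listed trees and the members of the listed forests.

A *branch* of an unrooted tree is a component left by deleting an edge, rooted at its end of that edge. Two branches are nested, are disjoint, or together cover the tree.

A *measure* $\mu$ on a set is a finitely supported real function on it. We put $\langle\mu,g\rangle=\sum_G\mu(G)g(G)$. Unless stated otherwise, the set is that of isomorphism types of rooted trees. Forests are regarded as measures.

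For rooted trees $R,G$, let $\mathrm{sub}(R,G)$ count the copies of $R$ in $G$ that share its root. Let $\hom(R,G)$ count the maps sending root to root and children to children. Put
$$Bg(G)=\sum_{H\text{ a child of }G}g(H).$$
Then
$$\hom((R_1,\dots,R_d),\cdot)=\prod_iB\hom(R_i,\cdot).\tag{1}$$
A homomorphic image of $R$ has no more edges and no more non-root leaves than $R$. So, by triangularity, the functions $\hom(R,\cdot)$ and $\mathrm{sub}(R,\cdot)$ span the same space under an upper bound on either parameter.

Whenever two trees $T,T'$ are compared, both have $n$ vertices and $\Lambda$ denotes the larger of their numbers of leaves. Asymptotic notation refers to a sequence of such pairs, and we pass to subsequences freely.

**Lemma 3.** *Label each vertex of $T$ and $T'$ by its degree. If $T\equiv_kT'$, then every labelled tree with at most $k-\Lambda$ edges occurs equally often in $T$ and $T'$.*

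*Proof.* Let $e(W)\le k-\Lambda$. For an embedding of $W$, let $x_v$ be the number of edges leaving the image at the image of $v$. Then $\sum x_v\le\Lambda$. The sum of $\prod_v\binom{x_v}{i_v}$ over all embeddings is a fixed multiple of the number of copies of $W$ with $i_v$ leaves added at each $v$. This sum agrees in $T$ and $T'$ if $\sum i_v\le\Lambda$, and vanishes in both otherwise. These products span all functions of $(x_v)$. ∎

It follows that a weighted count of configurations agrees in $T$ and $T'$ if each configuration spans a subtree with at most $k-\Lambda$ edges and can be recognised and weighted from that labelled subtree. In particular, each branch with at most $k-\Lambda$ vertices occurs equally often in both trees. Call these branches *small*.

**Lemma 4.** *Let $\mathcal C$ be a class of rooted trees closed under taking limbs. Suppose each member occurs equally often as a branch of $T$ and of $T'$, and that in each tree any two $\mathcal C$-branches are nested or disjoint. Then the maximal $\mathcal C$-branches form the same forest in both trees. If every edge of $T$ has a side in $\mathcal C$, then $T\cong T'$.*

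*Proof.* The non-maximal $\mathcal C$-branches are exactly the children of $\mathcal C$-branches, which gives the first claim. The maximal ones cover one vertex for each $\mathcal C$-branch, namely its root. Under the last hypothesis they therefore cover $n-1$ or $n$ vertices. In the first case they are, in both trees, the components left by deleting a vertex. In the second they are the two sides of an edge. ∎

## 3. Distinguishing rooted trees with few leaves

**Proposition 5.** *Let $\mu\ne0$ be a measure whose support consists of trees with at most $N$ vertices in total. Then $\langle\mu,\mathrm{sub}(R,\cdot)\rangle\ne0$ for some $R$ with $o(N)$ leaves, uniformly in $\mu$.*

We use the standard argument for the minimum distance of a product code.

**Lemma 6.** *Let $X_1,\dots,X_r$ be sets equipped with test functions, each having a cost. Suppose every nonzero measure on $X_i$ with support size at most $k$ is nonzero on a test of cost at most $c_i(k)$. Let $\mu\neq0$ be a measure on $\prod X_i$ with support size at most $K$. Then there are positive integers $k_i$ with $\prod k_i\le K$, and tests $g_i$ of cost at most $c_i(k_i)$, such that $\langle\mu,g_1\otimes\dots\otimes g_r\rangle\ne0$.*

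*Proof.* Slice $\mu$ by its first coordinate, and let $k_1$ be the number of nonzero slices. One of them has support size at most $K/k_1$. Choose $g_2,\dots,g_r$ for that slice by induction. Summing $\mu$ against them leaves a nonzero measure on $X_1$ with support size at most $k_1$. ∎

*Proof of Proposition 5.* Let $\mathcal L_j$ be the span of the functions $\hom(R,\cdot)$ for which $R$ has at most $j$ non-root leaves. Then $\mathcal L_i\mathcal L_j\subseteq\mathcal L_{i+j}$, and $B\mathcal L_j\subseteq\mathcal L_j$ for $j\ge1$. On any finite set of trees, $G\mapsto|G|$ agrees with a member of $\mathcal L_1$.

Let $\lambda(\mu)$ be the least $j$ such that $\mu$ does not annihilate $\mathcal L_j$. Let $\lambda(N,K)$ be its maximum over nonzero measures supported on at most $K$ trees, each with at most $N$ vertices. Counting copies of a largest tree in the support gives $\lambda(N,K)\le N$. Put
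$$\alpha(K)=\limsup_{N\to\infty}\lambda(N,K)/N.$$

It suffices to prove $\alpha\equiv0$. Indeed, fix $\varepsilon>0$. If every tree in the support has at most $\varepsilon N$ vertices, then $\lambda(\mu)\le\varepsilon N$. Otherwise multiply $\mu$ by $\mathrm{sub}(R,\cdot)$, where $R$ is a rooted subtree with $\lfloor\varepsilon N\rfloor+1$ vertices of a tree in the support. The result is nonzero and has support size at most $1/\varepsilon$. Hence $\lambda(\mu)\le\varepsilon N+o(N)$.

Suppose that $A=\max_{K\ge2}\alpha(K)/\log K$ is positive, and let $K$ be the largest maximiser. These exist because $\alpha\le1$. Note that $\alpha(1)=0$ and $\alpha(K-1)<\alpha(K)$. Take a sequence of measures as in the definition of $\lambda(N,K)$ with $\lambda(\mu)=(\alpha(K)+o(1))N$.

Every $g\in\mathcal L_{o(N)}$ is eventually constant on the support. Otherwise, multiplying $\mu$ by $g$ minus one of its values would give $\lambda(\mu)\le\lambda(N,K-1)+o(N)$. In particular, all trees in the support have the same size.

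The *spine* of such a tree is the path formed by the root and the vertices whose limbs have more than $N/2$ vertices. A limb hanging off the spine has *class* $c=(i,s)$ if it is attached at depth $i$ and has $s$ vertices. Thus $s\le N/2$. Let $L_cg(G)$ be the sum of $g$ over the limbs of class $c$ in $G$.

At any fixed depth, the limbs of our $K$ trees have only $O(\sqrt N)$ distinct sizes. Any function of their size is therefore a polynomial in the size of degree $O(\sqrt N)$. It follows that for $g\in\mathcal L_j$, the function $L_cg$ agrees on the support with a member of $\mathcal L_{j+O(\sqrt N)}$. Hence the number $d_c$ of limbs of class $c$ is constant on the support. We may thus regard $\mu$ as a measure on $\prod_cX_c$, where $X_c$ consists of the multisets of $d_c$ trees of size $s_c$.

Consider a nonzero measure on $X_c$ with support size at most $k$. Some polynomial of degree less than $k$ in the multiplicities isolates one point of the support. So for some $r\le\min(d_c,k-1)$, the induced measure on ordered $r$-tuples of distinct members is nonzero. Its support size is at most $k(d_c)_r$, where $(d)_r=d(d-1)\cdots(d-r+1)$. Lemma 6 supplies a test of the form
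$$\sum_{H_1,\dots,H_r\text{ distinct members}}\ \prod_i g_i(H_i).$$
By inclusion–exclusion, this is a combination of products of functions $L_c(\prod_{i\in J}g_i)$, where the sets $J$ partition $\{1,\dots,r\}$.

Now apply Lemma 6 to $\prod_cX_c$. We obtain
$$\lambda(\mu)\le\sum_c\sum_{i\le r_c}\lambda(s_c,k_{c,i})+O(\sqrt N),$$
where
$$\prod_ck_c\le K,\qquad r_c\le\min(d_c,k_c-1),\qquad\prod_ik_{c,i}\le k_c(d_c)_{r_c}.$$
Only the boundedly many classes with $k_c\ge2$ contribute. Assume $s_c/N\to\sigma_c$ for these, and discard those with $\sigma_c=0$. For the others, $d_c,k_c,r_c,k_{c,i}$ are bounded, so we may assume they are constant.

For $k\ge2$ and $r\le\min(d,k-1)$ we have $k(d)_r\le k^d$. When $d\ge2$, equality requires $d=k=2$ and $r=1$. This is immediate for $r\le1$, and for $r\ge2$ it follows from $(d)_r\le r!(r+1)^{d-r}<(r+1)^{d-1}$. Since $\sum\sigma_cd_c\le1$,
$$A\log K\le\sum_c\sigma_c\sum_i\alpha(k_{c,i})\le A\sum_c\sigma_c\log\bigl(k_c(d_c)_{r_c}\bigr)\le A\sum_c\sigma_cd_c\log k_c\le A\log K.$$
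Equality holds throughout. So just one class remains, with $k_c=K$ and $\sigma_cd_c=1$. As $\sigma_c\le1/2$, we get $d_c=K=2$ and $r_c=1$. But then $\alpha(2)\le\alpha(4)/2$, so $4$ is also a maximiser. This contradicts the choice of $K$. ∎

## 4. Counterexamples are thin

In this section $T\not\cong T'$ and $T\equiv_kT'$, where $n/2-O(\Lambda)\le k\le n/2$. Call a tree *thin* if it has a subtree with $O(1)$ leaves that omits $O(\Lambda)$ vertices. A vertex *carries* a forest $z$ if some of the branches left by deleting that vertex form a copy of $z$.

**Lemma 7.** *Let $F$ be a branch of $T$ with $|F|\le n/2+O(\Lambda)$ that is isomorphic to no branch of $T'$. Let $z$ be a set of children of a limb $F_u$. If only $K=O(1)$ vertices of $T$ and $T'$ carry $z$, then $F-z$ is thin.*

*Proof.* Let $Q$ consist of $F-z$ and the outside neighbour $r$ of the root of $F$. Root $Q$ at $u$.

For $v\in Q$, let $\chi_v(G)$ count the rooted embeddings of $Q_v$ in $G$ that preserve the number of children at every vertex other than $r$. Call a measure *good for $v$* if it gives positive weight to some tree with $\chi_v>0$ and negative weight to none. Call it *$j$-null* if it annihilates all counts of rooted subtrees with at most $j$ edges whose vertices are labelled by their numbers of children in the host tree. This condition is vacuous for $j<0$. A $j$-null measure that is good for $v$ has $j<e(Q_v)$.

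For each copy of $z$ carried by a vertex of $T$, delete the copy and root the remainder at that vertex. Add these trees, and subtract those obtained in the same way from $T'$. The resulting measure $\nu_u$ is good for $u$ and has support size at most $K$. By Lemma 3 it is $(e(Q)-U)$-null for some $U=O(\Lambda)$.

We define measures $\nu_v$ going down $Q$. Suppose $\nu_v$ is good for $v$ and $j$-null. Let $c$ be a child of $v$, and let $a$ be the forest of limbs at the other children.

* **Free step.** Suppose $r\notin a$ and every tree in the support has the form $(a,H)$. Obtain $\nu_c$ by replacing each $(a,H)$ by $H$. If $j\ge0$, the total mass is zero, so $\langle\nu_c,g\rangle=\langle\nu_v,Bg\rangle$. Thus $\nu_c$ is $(j-1)$-null.
* **Paid step.** Otherwise define
$$\langle\nu_c,g\rangle=\sum_G\nu_v(G)\sum_\pi g(\pi c)\prod_{c'\ne c}\chi_{c'}(\pi c'),$$
where $\pi$ ranges over bijections from the children of $v$ to the children of $G$. Then $\nu_c$ is $(j-|a|-1)$-null.

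In both cases $\nu_c$ is good for $c$. A free step preserves the support size. A paid step with $r\notin a$ decreases it. A step with $r\in a$ at most doubles it, and occurs at most once on any downward path. So all supports have size at most $2K$, and each downward path has at most $2K$ paid steps.

The positive quantity $e(Q_v)-j$ starts at $U$. It is unchanged by paid steps and drops by $|a|$ at free steps. Hence:

(a) On any downward path, the forests $a$ at the free steps have total size less than $U$.

Now fix $v$, with children $c_1,\dots,c_d$. Let $\nu$ be the restriction of $\nu_v$ to trees with $d$ children. It is still $(e(Q_v)-U)$-null. Put $g_i=B\chi_{c_i}$. All but at most one of the $\chi_{c_i}$ are multiples of indicators of single trees. So, on trees with $d$ children, inclusion–exclusion expresses $\chi_v$ as a combination of products $\prod_{i\in J}g_i$.

Choose a minimal $J$ with $\langle\nu,\prod_Jg_i\rangle\ne0$, say $J=\{1,\dots,m\}$. The matrix
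$$\bigl(\langle\nu,\ g_1\cdots g_i\cdot g_{i'+1}\cdots g_m\rangle\bigr)_{0\le i,i'\le m}$$
is triangular with nonzero diagonal, and its rank is at most $2K$. Thus $m<2K$. Nullity gives $\sum_J|Q_{c_i}|>e(Q_v)-U$. Hence:

(b) Apart from at most $2K$ of them, the children of $Q_v$ have total size less than $U$.

Consider the subtree formed by $u$ and all $v$ with $|Q_v|\ge U$. By (a) it branches at most $2K$ times along each downward path, and by (b) it has bounded degree. So it has $O(1)$ leaves. Applying (a) and (b) along its $O(1)$ root-to-leaf paths shows that it omits $O(U)$ vertices. ∎

**Proposition 8.** *Both $T$ and $T'$ are thin.*

*Proof.* We may assume $\Lambda=o(n)$. Call an edge *central* if neither side is small. Since $k-\Lambda>n/3$, the central edges of each tree form a path. By Lemma 4 this path has at least one edge.

Delete an end edge of this path in $T$. One side, $H$, has only small children. The other side, $F$, has at most $n/2+O(\Lambda)$ vertices. We claim that $F$ is not a branch of $T'$. If it were, its complement $H'$ would have the same size and the same multiset of small limbs as $H$. There are $|H|-1$ such limbs, so all proper limbs of $H'$ would be small. Then $H'\cong H$ and $T'\cong T$, a contradiction.

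Using both ends of the path in both trees, we obtain four branches. Two cover $T$, two cover $T'$, and each is absent from the other tree. Let $\tau(F)$ be the number of vertices of $F$ outside a longest path from its root. We prove that the four branches are thin, in decreasing order of $\tau$.

Let $F$ be the current branch. We may assume $\tau/\Lambda\to\infty$, where $\tau=\tau(F)$. By the ordering, $T$ and $T'$ have subtrees with $O(1)$ leaves that omit $O(\tau)$ vertices.

A forest $z$ with $\Omega(\tau)\le|z|\le\tau/2$ is then carried by only $O(1)$ vertices. To see this, note that copies carried by different vertices are disjoint. Otherwise, as $2|z|<n$, one copy would lie strictly inside a member of the other. Moreover, each copy either contains a leaf of the subtree just mentioned or avoids that subtree.

Any rooted tree with more than $s\geq 1$ vertices has a set of sibling limbs of total size between $s$ and $2s$: choose them greedily below a deepest vertex with at least $s$ proper descendants. Take such a set $z$ in $F$ with $s=\lfloor\tau/4\rfloor$, attached at $u$. By Lemma 7, $F-z$ is thin.

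At least $\tau/2$ vertices of $F-z$ lie off the path from the root to $u$. By thinness, some limb of $F-z$ hanging off this path has size $\Omega(\tau)$. Inside it choose sibling limbs $z'$ with $\Omega(\tau)\le|z'|\le\tau/2$. Then $F-z'$ is also thin. Since $z$ and $z'$ are disjoint, $F$ is thin. ∎

## 5. Proof of Theorem 2

We use the following consequence of Schur's inequality ([1, Theorem A]; see also [3, Section 2.3]). If $\sum a_yX^y$ is a nonzero integer polynomial of degree at most $N$, then its multiplicity at $X=1$ is at most $\sqrt{2N\log\sum|a_y|}$.

Suppose there are counterexamples with $\Lambda\to\infty$. We may assume that $\varepsilon<1/2$, that $T$ has at least as many leaves as $T'$, and that $k=\lceil(n-\Lambda)/2+\varepsilon\Lambda\rceil$. By Proposition 8, each tree has a *skeleton*: a subtree with $O(1)$ leaves omitting $O(\Lambda)$ vertices. Among any pairwise disjoint branches, only $O(1)$ meet the skeleton.

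**Choosing a height.** Let $n_i$ be the largest number of pairwise disjoint branches of height at least $i$ in either tree. Assume $n_i/\Lambda\to\beta_i$ for each $i$. Up to $O(1)$, the number $n_i$ is at most the number of branches of height exactly $i$ that avoid the skeletons. So $\sum\beta_i<\infty$. Let $h\to\infty$ slowly enough that $\sum_{i\le h}|n_i/\Lambda-\beta_i|\to0$. As $n_i$ is nonincreasing, $hn_h=o(\Lambda)$.

**Choosing a branch.** For a rooted tree $G$, let $S(G)$ be the set of vertices whose limbs have height at least $h$. Define its *key* to be $(|S(G)|,\operatorname{height}G)$, ordered lexicographically. Proper limbs have strictly smaller keys.

In each of $T,T'$, choose an edge maximising the smaller key of its two sides. Let $\theta$ be the lesser of the two maxima, and call a rooted tree *low* if its key is at most $\theta$. A low branch cannot properly contain a side of the chosen edge, so low branches are nested or disjoint. In one of the two trees, every edge has a low side.

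Let $\mu(G)$ be the number of branches of $T$ isomorphic to $G$, minus the number in $T'$. By Lemma 4, $\mu(F)\ne0$ for some low $F$. The sets $S(\cdot)$ of the two sides of the chosen edge of $T$ are disjoint and contain no leaves. Hence $|S(F)|\le(n-\Lambda)/2$.

Let $d$ be the height of $F$, and put $r=\min(h,d)$. Let $S$ be the rooted subtree $S(F)$, or just the root if $S(F)$ is empty. Then $S$ has $o(\Lambda)$ leaves and height $d-r$. Say that a rooted copy of $S$ *covers* $G$ if every vertex of $G$ is within distance $r$ of it.

Let $\mathcal G$ be the family of branches of $T$ and $T'$ that have height $d$ and are covered by a copy of $S$. It contains $F$. Its members have key at most that of $F$, so they are low. As they have equal heights, the members in each tree are pairwise disjoint.

For $G\in\mathcal G$, let $c(G)>0$ be the number of covering copies times the number of vertices at depth $d$. We claim that some $R$ with $o(\Lambda)$ leaves satisfies
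$$\sum_{\text{types }G\in\mathcal G}\mu(G)c(G)\,\mathrm{sub}(R,G)\ne0.\tag{2}$$

Retain only those depths at which some member of $\mathcal G$ has a vertex whose number of children is not $1$. There are $O(\Lambda)$ such depths. Compress each member to its vertices at these depths, keeping the ancestor order. This map is injective on types. The compressed trees have $O(\Lambda)$ vertices in total, since each depth contributes $O(1)$ skeleton vertices. Apply Proposition 5 to them. Reinserting the omitted levels in the resulting tree, as vertices with one child, gives the required $R$.

**Taking moments.** Consider triples $(G,\varphi,\psi)$ in which:

* $G$ is any branch of $T$ or $T'$;
* $\varphi$ is a rooted copy of $S$ in $G$;
* $\psi$ is a rooted copy of $R$ inside $G^\varphi$, the set of vertices of $G$ within distance $r$ of $\varphi$.

Give the triple the weight $\sum_v(2-\deg v)$, summed over the vertices of $G^\varphi$ at depth $d$, with degrees taken in the whole tree. Reverse the sign for triples in $T'$. Let $Y\le\Lambda$ be the number of vertices of $G$ at distance exactly $r+1$ from $\varphi$. Let $a_y$ be the total weight of the triples with $Y=y$. Then $a_0$ is the sum in (2), so $a_0\ne0$.

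Each weight is $O(\Lambda)$. A nonzero weight requires a vertex of degree other than $2$ at depth $d$, which leaves $O(\Lambda^2)$ choices for $G$. Given $G$, each of $\varphi,\psi$ is determined by its $o(\Lambda)$ leaves. These have prescribed depths, so by thinness they lie in a prescribed set of $O(\Lambda)$ vertices. Therefore $\sum|a_y|\le e^{o(\Lambda)}$. Schur's inequality gives $m=o(\Lambda)$ with
$$\sum_ya_y\binom ym\ne0.\tag{3}$$

Now $2-\deg v$ equals one minus the number of children of $v$. So (3) is a signed count of configurations, each consisting of the edge defining $G$, the copies $\varphi$ and $\psi$, the vertex $v$, possibly a child of $v$, and $m$ vertices at distance $r+1$ from $\varphi$. Each configuration can be recognised from the *unlabelled* subtree $W$ that it spans. To contradict $T\equiv_kT'$, it remains to show that every such $W$ in $T$ or $T'$ has at most $k$ edges.

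Beyond $\varphi$ and the defining edge, $W$ is a union of $J=o(\Lambda)$ downward paths of length at most $h+1$ starting on $\varphi$. Fix $i_0$, and classify the new vertices by the heights of their limbs in $G$.

* At most $i_0J$ have height below $i_0$.
* At most $\sum_{i=i_0}^hn_i$ have height between $i_0$ and $h$.
* At most $(h+1)n_h$ have greater height, since vertices at the same positive distance from $\varphi$ have disjoint limbs.

Thus $e(W)\le|S|+(\sum_{i\ge i_0}\beta_i+o(1))\Lambda$. This is at most $k$ when $i_0$ is a large enough constant. ∎

## 6. Exact estimates

In this section rooted trees may be infinite but locally finite. Let $\bullet$ be the one-vertex tree, $P_j$ the $j$-vertex path rooted at an end, and $\rho$ the ray.

Let $\operatorname{ord}\mu$ be the least $e(R)$ with $\langle\mu,\mathrm{sub}(R,\cdot)\rangle\ne0$. Put $\delta(x,y)=\operatorname{ord}(x-y)$, so that $\delta(x,z)\ge\min(\delta(x,y),\delta(y,z))$. For $x\not\cong y$,
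$$\delta(x,y)\le\min(|x|,|y|),\qquad 2\delta(x,y)\le|x|+|y|-1.\tag{4}$$
To see this, count copies of $x$ if the sizes are equal. Otherwise count a rooted subtree of the larger tree having one more vertex than the smaller.

Define the formal series $p(x)=\sum_R\mathrm{sub}(R,x)R$, graded by number of edges. Let $\Delta(x,y)$ be the lowest-degree part of $p(x)-p(y)$. It has degree $\delta(x,y)$. Let $t$ be the linear operator $R\mapsto(R)$, which adds a new root.

In the lowest degree where two trees differ, homomorphism counts and injective counts have the same differences. So (1) gives, for forests $a,b$,
$$\delta((a),(b))=1+\operatorname{ord}(a-b),\qquad\Delta((a),(b))=t\cdot\Bigl(\text{lowest part of }\sum_{x\in a}p(x)-\sum_{y\in b}p(y)\Bigr).\tag{5}$$

**Lemma 9.** *If $a,b$ are forests and $z\in b$, then $\operatorname{ord}(a-b)\le\sum_{x\in a}\delta(x,z)$.*

*Proof.* Let $\kappa$ be a positive integer with $\kappa\le\operatorname{ord}(a-b)$. Then $a$ and $b$ have equally many members. Put
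$$g(x)=\sum_Rc_R\hom(R,x)s^{e(R)}\in\mathbb R[[s]].$$
Choose the real numbers $c_R$ generically, so that $g(x)-g(z)$ has $s$-adic valuation $\delta(x,z)$ for each $x\in a$.

By (1), the coefficient of $s^i$ in any power of $g$ is a combination of homomorphism counts from trees with $i$ edges. So all power sums of $g$ over $a$ and over $b$ agree modulo $s^\kappa$. Newton's identities give
$$\prod_{x\in a}(X-g(x))\equiv\prod_{y\in b}(X-g(y))\pmod{s^\kappa}.$$
Substitute $X=g(z)$ and compare valuations. ∎

A *string* $C=[a_1,\dots,a_L]$ is a path on $L$ vertices with the finite forest $a_i$ attached at its $i$th vertex. Thus $|C|=L+\sum|a_i|$. Its reverse is $\bar C$, and it is a *palindrome* if $C=\bar C$. Let $I^j$ be the string of $j$ empty forests. For a rooted tree $w$, put $Cw=(a_1,(a_2,\dots(a_L,w)\dots))$.

**Lemma 10 (reversal inequality).** *If $C$ is not a palindrome, then $2\delta(Cw,\bar Cw)\le|C|-1$ for every $w$. If moreover $a_1=a_L$, the bound improves by $2|a_1|$.*

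*Proof.* Use induction on $L$. Write $C=[a]\,M\,[b]$, with $M$ possibly empty. Put $S=M(b,w)$ and $S'=\bar M(a,w)$. By (5),
$$\delta:=\delta(Cw,\bar Cw)=1+\operatorname{ord}(a+S-b-S').$$
If $a=b$, induction gives $2\delta\le|M|+1=|C|-1-2|a|$.

Suppose $a\ne b$, and put $s=\operatorname{ord}(a-b)$. If $\delta(S,S')>s$, then $\delta=1+s=\delta((a),(b))$. So (4) gives $2\delta\le|a|+|b|+1\le|C|-1$.

Otherwise $\delta(S,S')\le s$. Since $\delta(S,M(a,w))>s$, we have $\delta(S,S')=\delta(M(a,w),\bar M(a,w))$. In particular $M$ is not a palindrome, and $2\delta(S,S')\le|M|-1$ by induction. The tree $S'$ is larger than every member of $a$. So Lemma 9 with $z=S'$, together with (4), gives $\delta\le1+|a|+\delta(S,S')$. Symmetrically, $\delta\le1+|b|+\delta(S,S')$. Add these two bounds. ∎

### Forgetting the root

Let $x\circ y$ be the unrooted tree formed by joining the roots of $x$ and $y$ by an edge. Extend $\circ$ bilinearly, and write $xCy=x\circ Cy$. Let $Z(T)$ be the formal sum of all subtrees of $T$. Then $T\equiv_kT'$ means that $Z(T)-Z(T')$ has no terms of degree at most $k$.

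Call a rooted tree *reduced* if its root does not have exactly one child. Every finite rooted tree is uniquely $t^j\beta$ with $\beta$ reduced. Identify it with the monomial $t^jX_\beta$ in commuting variables, where $\deg t=1$ and $\deg X_\beta=e(\beta)$. Our series become linear forms in the $X_\beta$, and can be multiplied in an integral domain. The *order* of a series is its lowest degree.

The linear map
$$t^jX_\beta X_\gamma\longmapsto(t^j\beta)\circ\gamma\tag{6}$$
sends a product $AA'$ of linear forms to $A\circ A'$, and raises degrees by one.

Call a sequence of homogeneous elements *stretched* if each is $t^H$ times a nonzero element of bounded degree, with $H\to\infty$. A stretched quadratic element eventually has nonzero image under (6). Indeed, the path joining $\beta$ to $\gamma$ is then the unique longest path whose internal vertices all have degree $2$. So the image of each monomial determines that monomial.

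**Lemma 11 (swaps).** *Suppose $x\not\cong y$, the string $M$ is not a palindrome, and $\Delta(x,y)\Delta(Mx,\bar Mx)$ is stretched. Then eventually $xMy\not\equiv_{\lfloor n/2\rfloor}yMx$, where $n=|x|+|y|+|M|$.*

*Proof.* The subtrees avoiding $M$ are the same in both trees. Comparing the subtrees that meet $M$ with those of $xMx$ gives
$$Z(xMy)-Z(yMx)=(p(x)-p(y))\circ(p(Mx)-p(\bar Mx)).$$
This has a nonzero part of degree $\delta(x,y)+\delta(Mx,\bar Mx)+1$. By (4) and Lemma 10, that degree is at most $n/2$. ∎

**Lemma 12 (shifts).** *Let $x,y$ be finite reduced trees. Let $C$ be a non-palindromic string whose two end forests are nonempty. Put*
$$\xi=p(x)-p(\rho),\quad\zeta=p(y)-p(\rho),\quad\eta=p(C\rho)-p(\rho),\quad\eta'=p(\bar C\rho)-p(\rho).$$
*For all integers $a,b\ge0$, the series $E=t^a\xi\eta-t^b\zeta\eta'$ satisfies*
$$2(\operatorname{ord}E+1)\le a+b+|x|+|y|+|C|+1.$$

*Proof.* Note that $|C|\ge5$. Each of the four series has lowest part $(d-1)tX_\bullet$, where $d\ne1$ is the number of children of the relevant root. If $a\ne b$, then $\operatorname{ord}E=\min(a,b)+2$, and the bound follows.

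Let $a=b$, and write $\operatorname{ord}(\xi\eta-\zeta\eta')=2+\kappa$. We must show that
$$2\kappa\le|x|+|y|+|C|-5.\tag{7}$$
By symmetry assume $|x|\le|y|$. Put $R=C\rho$, $R'=\bar C\rho$ and $\sigma=\delta(R,R')$. Lemma 10 gives $2\sigma\le|C|-1$.

We have $\xi\eta-\zeta\eta'=(\xi-\zeta)\eta+\zeta(\eta-\eta')$. If $\delta(x,y)\ne\sigma$, this gives $\kappa\le\sigma-1$, and (7) holds. So assume $\delta(x,y)=\sigma$. If $x=\bullet$, the lowest parts of $\xi\eta$ and $\zeta\eta'$ have opposite signs, and $\kappa=0$. We may therefore assume that all four roots have at least two children.

We next show that
$$\kappa\le\sigma+\min\bigl(\delta(x,R'),\delta(y,R)\bigr).\tag{8}$$
For a linear form $A$, let $A_\bullet\in\mathbb R[[t]]$ be its coefficient of $X_\bullet$. The substitution $X_\bullet\mapsto X_\bullet-\eta'/\eta'_\bullet$ does not lower orders, allowing negative powers of $t$. It sends $A$ to $A^*=A-(A_\bullet/\eta'_\bullet)\eta'$, and it kills $\eta'$. Hence $2+\kappa\le\operatorname{ord}\xi^*+\operatorname{ord}\eta^*$.

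Let $z\in\{x,R\}$ have $d$ children, and let $R'$ have $d'$ children. For reduced $\beta\ne\bullet$, the coefficient of $t^0X_\beta$ in $(p(z)-p(\rho))^*$ is
$$\mathrm{sub}(\beta,z)-\frac{d-1}{d'-1}\,\mathrm{sub}(\beta,R').$$
If $d\ne d'$, this is nonzero for $\beta=(\bullet,\bullet)$. If $d=d'$, use (5) to choose a tree $(W)$ with $\delta(z,R')$ edges that distinguishes $z$ from $R'$. Then take $\beta=(W,\bullet)$, which multiplies both injective counts by $d-1$. In either case the order is at most $\delta(z,R')+1$. This proves $\kappa\le\sigma+\delta(x,R')$, and (8) follows by symmetry.

Suppose (7) fails. By (8), both $\delta(x,R')$ and $\delta(y,R)$ are at least $|x|-1$. Since $R'$ contains a ray,
$$\delta(x,R')\le\operatorname{height}x+1\le|x|-1.$$
Equality forces $x=(\bullet,P_j)$ for some $j\ge1$. Likewise $y$ has height at least $j$, and $y\not\cong x$, so $|y|>|x|$. On the other hand, (8) and the failure of (7) give
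$$(|y|-|x|)+(|C|-1-2\sigma)\le1.$$
Thus $|y|=|x|+1$ and $|C|=2\sigma+1$. In particular $\sigma\ge2$, so all four roots have exactly two children.

If $\sigma=2$, then $C$ or $\bar C$ is $[\bullet,P_2]$. In that case
$$\{\eta_\bullet,\eta'_\bullet\}=\{t+2t^2,\ t+t^2+t^3\}.\tag{9}$$

Suppose $j\ge2$. Then $R'$, like $x$, has exactly one vertex at depth $2$. This excludes (9), so $\sigma\ge3$, and $R$ also has exactly one vertex at depth $2$. Both end forests of $C$ must then be single vertices. Lemma 10 gives $2\sigma\le|C|-3$, a contradiction.

Hence $j=1$. Then $x=(\bullet,\bullet)$, $y=(\bullet,P_2)$ and $\sigma=2$. Modulo $t^4$ we have $\xi_\bullet=t-t^2-t^3$ and $\zeta_\bullet=t-t^3$. By (9), the series $\xi_\bullet\eta_\bullet-\zeta_\bullet\eta'_\bullet$ begins with $-3t^4$ or $-2t^3$. So $\kappa\le2$, and (7) holds after all. ∎

## 7. Proof of Theorem 1

Suppose there are counterexamples with $n\to\infty$ and $k=\lfloor n/2\rfloor$. By Theorem 2 with $\varepsilon=1/4$, we have $\Lambda=O(1)$. Passing to subsequences, we assume that each nonnegative integer quantity we consider is constant or tends to infinity. Call a path or tree *long* if its size tends to infinity. Call a number $s$ *cheap* if $n/2-s\to\infty$.

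### 7.1 Localising the difference

A *bare path* is a path whose internal vertices have degree $2$. Deleting the interiors of the long maximal bare paths leaves $O(1)$ bounded components, called *clusters*. The *shape* of a cluster is obtained by attaching a ray in place of each incident long bare path. We identify any fixed finite part of the shape with the corresponding part of the tree. The shape can be recognised from a bounded degree-labelled subtree. So by Lemma 3, each shape occurs equally often in $T$ and $T'$.

By Lemma 4, the maximal small branches are the same in both trees. They omit $O(1)$ vertices, because the path of central edges has bounded length. Cut these branches at a large constant depth. Then $T$ and $T'$ are obtained by attaching the same branches $z_1,\dots,z_q$ to two bounded trees of equal size, the *hubs*. Each $z_i$ begins with a long bare path and has at most $n/2$ vertices. In particular $q\ge2$.

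Each hub contains at most one cluster, which we call *central*. All other clusters lie in the $z_i$. Comparing the counts of shapes, either neither hub contains a cluster or the central clusters have the same shape $\Sigma$. In the first case the hubs are bare paths and $T\cong T'$. So the second case holds.

We use two kinds of functions on rooted trees, called *probes*:

* the indicator $1_u$ of a rooted tree $u$, with cost $|u|$;
* the number $f_{u,d}$ of limbs isomorphic to $u$ whose roots have depth at most $d$, with cost $d+|u|$.

The probes $f_{u,d}$ will be used only in the following situation. Both trees are formed by attaching the same branches, each of size at most $n/2+O(1)$, to bounded trees, and every branch isomorphic to $u$ lies inside an attached branch.

Fix one or two directed edges $e_i$ of $\Sigma$, and probes $g_i$. For a cluster of shape $\Sigma$, put
$$\Phi=\sum_\iota\prod_ig_i(\text{the branch beyond }\iota(e_i)),$$
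where $\iota$ ranges over the finitely many isomorphisms from $\Sigma$ to the shape of that cluster.

**Lemma 13.** *If the total cost of the probes is cheap, then $\Phi$ has the same value at the two central clusters, provided each depth parameter $d$ avoids a set of $O(1)$ values depending on $u$. When $q=2$ and the attached branches are $z_1,z_2$, no values need be avoided.*

*Proof.* By Lemma 3, the sum of $\Phi$ over all clusters of shape $\Sigma$ agrees in $T$ and $T'$. So it suffices to compare corresponding non-central clusters.

A branch beyond $\iota(e_i)$ that points away from the hub is the same in both trees. One that points towards the hub has at least $n/2-O(1)$ vertices, so $1_u$ vanishes on it. Its limbs isomorphic to $u$ correspond in the two trees, and their depths differ by $O(1)$. There are $O(1)$ such branches and limbs, so $f_{u,d}$ agrees except for $O(1)$ values of $d$.

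When $q=2$, the hubs have equal sizes and their clusters have equal shapes. So the paths from $z_1$ to $z_2$ have equal lengths, and the depths agree exactly. ∎

**Lemma 14.** *Let $x\not\cong y$ be rooted trees with $O(1)$ leaves, with $|x|-|y|=O(1)$ and $\delta(x,y)\to\infty$. Then one of the following holds.*

1. *$\Delta(x,y)$ is stretched.*
2. *There are a long tree $u$ and an integer $H\geq0$ such that $|x|-H-|u|\to\infty$ and $f_{u,d}(x)\ne f_{u,d}(y)$ for all $d>H$.*

*Proof.* Cancel the common children of the two trees. If exactly one child remains on each side, pass to those children and repeat. Suppose this stops at $x_0,y_0$ after $H$ steps. By (5), $\Delta(x,y)=t^H\Delta(x_0,y_0)$. If $\delta(x_0,y_0)$ is bounded, the first alternative holds.

Otherwise the remaining children form disjoint forests $a,b$ with $\operatorname{ord}(a-b)\to\infty$. They have equally many members, hence at least two each. By Lemma 9 and (4), all their members are long. Let $u$ be a largest member of $a+b$. Since $|x_0|-|y_0|=O(1)$, both $|x_0|-|u|$ and $|y_0|-|u|$ tend to infinity.

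The limbs isomorphic to $u$ are therefore members of $a$ or $b$, or lie in cancelled children. Those in cancelled children contribute equally to $x$ and $y$. The others occur at depth $H+1$, on one side only. So the second alternative holds. ∎

### 7.2 The case $q=2$

Here $|z_1|$ and $|z_2|$ are $n/2-O(1)$. So every long branch of cheap size lies in $z_1$ or $z_2$. The central cluster is a string $C$ with nonempty end forests. Absorb bare vertices of the hubs into the two sides, and exchange $T$ and $T'$ if necessary. We reach one of two situations:

* **Swap:** $T=xCI^jy$ and $T'=xI^j\bar Cy=yCI^jx$, with $j\ge0$.
* **Shift:** $T=xI^jCy$ and $T'=xCI^jy$, with $j\ge1$ and $C$ not a palindrome.

In both, $C$ and $j$ are fixed. The trees $x,y$ have size $n/2+O(1)$ and begin with long bare paths.

**Swap.** Put $M=CI^j$. Since $T\not\cong T'$, we have $x\not\cong y$ and $M$ is not a palindrome. By Lemma 10, $\Delta(Mx,\bar Mx)$ has bounded degree. So by Lemma 11, $\Delta(x,y)$ is not stretched.

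Take $u,H$ from Lemma 14, and put $D(d)=f_{u,d}(x)-f_{u,d}(y)$. For $d\le H+1$, apply Lemma 13 to the edge leaving the left end of $C$. If $C$ is not a palindrome, it gives $D(d)=0$. If $C$ is a palindrome, then $j\ge1$ and it gives
$$f_{u,d}(x)+f_{u,d}(I^jy)=f_{u,d}(y)+f_{u,d}(I^jx),$$
that is, $D(d)=D(d-j)$. Since $D(d)=0$ for $d<0$, both cases yield $D(H+1)=0$. This is a contradiction.

**Shift.** Suppose $x$ has two disjoint long limbs. Let $u$ be one of them, and let $d$ be the least depth of a limb of $x$ isomorphic to $u$. Then $d+|u|$ is cheap, and $f_{u,d}(x)>0=f_{u,d}(I^jx)$. This contradicts Lemma 13. The same argument applies to $y$.

So each of $x,y$ is a chain of clusters, ending in a bounded reduced tree $x_0$ or $y_0$. Delete the side limbs at the intermediate clusters of these chains. This replaces $x,y$ by $I^ax_0,I^by_0$, where $a,b=n/2-O(1)$. Call the resulting trees $T_0,T_0'$.

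Use the notation of Lemma 12 for $x_0,y_0,C$. We have $p(I^ax_0)=p(\rho)+t^a\xi$, and similarly for $y_0$. Ignore terms of degree at least $a+b$, which exceeds $n/2$. Increasing $a$ by $j$ changes the sum of the subtrees meeting $C$ by
$$\bigl((t^j-1)t^a\xi\bigr)\circ p(C\rho).$$
It changes the sum of the other subtrees by
$$\bigl((1-t^j)t^a\xi\bigr)\circ p(\rho),$$
plus $j$ times the series $p(\rho)$ with roots forgotten. Subtract the corresponding change for $b$. We find that $Z(T_0)-Z(T_0')$ is the image of $(t^j-1)E$ under (6).

By Lemma 12, $\operatorname{ord}E+1\le n/2$. Also $t^{\min(a,b)}$ divides $E$, so its lowest part is stretched. Hence $T_0$ and $T_0'$ have different numbers of copies of some tree $W$ that has at most $n/2$ edges, of which $n/2-O(1)$ lie on a single bare path.

A copy of $W$ in $T$ or $T'$ that uses a deleted vertex has one end within bounded distance of an intermediate cluster. The distance from that cluster to the hub is cheap and tends to infinity. So both ends of the copy are at unbounded distance from the hub. The copy therefore meets the hub, if at all, only along the path from $z_1$ to $z_2$, whose length is the same in both trees. Such copies are thus equally numerous in $T$ and $T'$. Hence $W$ distinguishes $T$ from $T'$, a contradiction.

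### 7.3 The case $q\ge3$

Identify the shapes of the two central clusters with $\Sigma$. Call the first vertex of each ray a *port*. Orient both trees away from the centre of the cluster. This centre is a vertex or an edge midpoint fixed by $\operatorname{Aut}\Sigma$. For each orbit $O$ of cluster vertices or ports, define the measure
$$\nu_O=\sum_{v\in O}(T_v-T'_v).$$
It has total mass zero. By Lemma 13 with the probes $1_u$, every tree in its support has at least $n/2-O(1)$ vertices. Lemma 13 also gives
$$\langle\nu_O,Bf\cdot Bg\rangle=0\tag{10}$$
for probes $f,g$ satisfying its hypotheses.

First, $\nu_O=0$ for every orbit of ports. Indeed, the limbs at ports have the form $I^jz_i$ with $j$ bounded. Since $q\ge3$, all but at most one have cheap size. The cheap ones form the same multiset in both trees. So the exceptional limbs, if present, have equal size and are isomorphic. Each such $\nu_O$ is thus a multiple of a single tree, and having mass zero it vanishes.

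Since $T\not\cong T'$, some $\nu_O$ is nonzero. Choose such an orbit as far from the centre as possible. Then the positive and negative parts of $\nu_O$ have the same combined multiset of children. So they are not single trees, and by size each consists of exactly two trees:
$$\nu_O=F_1+F_2-F_1'-F_2'.$$
All limbs at vertices of $O$ are long, and $F_1,F_2$ cover all but $O(1)$ vertices. Hence $O$ has exactly two vertices, and all four trees have size $n/2+O(1)$.

Let $a-a'$ be the difference between the children of $F_1$ and those of $F_1'$, with $a,a'$ disjoint forests. Define $b-b'$ in the same way from $F_1$ and $F_2'$. Equality of the combined children gives a forest $c$ with
$$F_1=(c,a,b),\quad F_2=(c,a',b'),\quad F_1'=(c,a',b),\quad F_2'=(c,a,b').$$
These four trees are isomorphic to any fixed depth. So they have equally many children and the same bounded children. Thus $a,a',b,b'$ are nonempty and consist of long trees.

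Equation (10) becomes
$$\langle a-a',f\rangle\langle b-b',g\rangle+\langle a-a',g\rangle\langle b-b',f\rangle=0.\tag{11}$$
Order rooted trees by size, breaking ties arbitrarily. Let $f$ and $g$ be the indicators of the least members of $a+a'$ and of $b+b'$. The first term in (11) is nonzero, and the second is zero or equal to the first. So the sum of the sizes of these two members is not cheap.

It follows that $c$ is bounded and that $a,a',b,b'$ are single trees. Call them $x,x',y,y'$. They satisfy
$$|x|+|y|=n/2+O(1),\qquad|x|-|x'|=O(1),\qquad|y|-|y'|=O(1).$$
By (5), $\delta(x,x')$ and $\delta(y,y')$ tend to infinity. Both $T$ and $T'$ consist of these four branches attached to a bounded tree, and every long branch of cheap size lies in one of the four.

Suppose $\Delta(x,x')$ is not stretched. Lemma 14 supplies a probe $f=f_{u,d}$ with $f(x)\ne f(x')$. Choose $d=H+O(1)$ outside the exceptional set of Lemma 13. Then $|x|$ minus the cost of $f$ tends to infinity, so (11) applies with $g=1_y$. Its first term is nonzero, so its second term is too. This forces $y\in\{x,x'\}$ and $f(y)\ne f(y')$. But then $|x|=n/4+O(1)$, so (11) also applies with $g=f$. It gives
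$$2(f(x)-f(x'))(f(y)-f(y'))=0,$$
a contradiction. Hence $\Delta(x,x')$ is stretched, and by symmetry so is $\Delta(y,y')$.

An automorphism of $\Sigma$ exchanges the two vertices of $O$. So the string $N$ strictly between them is a palindrome. With $M=[c+y]\,N\,[c+y']$, we have $T=xMx'$ and $T'=x'Mx$. Moreover,
$$Mx=(c,y,N(c,y',x)),\qquad\bar Mx=(c,y',N(c,y,x)).$$
The last children of these two trees first differ in degree greater than $\delta(y,y')$. So (5) gives $\Delta(Mx,\bar Mx)=t\Delta(y,y')$. The product $\Delta(x,x')\Delta(Mx,\bar Mx)$ is therefore stretched, and Lemma 11 gives $T\not\equiv_{\lfloor n/2\rfloor}T'$. This contradiction proves Theorem 1. ∎
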